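\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{hyp}[thm]{Hypothesis}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dx}{\,\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{Stable processes with arbitrary reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An isotropic $\alpha$-stable process is returned to an open set $D$ by a Markov kernel $\mu$ whenever it jumps out. Bogdan and Kunze obtained a Hunt process with infinite lifetime when $D$ is bounded and Lipschitz and $\mu$ puts a fixed amount of mass on a compact set. We obtain a Hunt process for every $D$ and every $\mu$, and study when its lifetime is infinite. For bounded $D$, the process either dies almost surely or is uniformly ergodic. For Lipschitz sets, we give a sharp test in terms of a logarithmic drift. For $C^1$ sets, the threshold is $-\pi\cot(\pi\alpha/2)$, and for Dini sets we also find the optimal second-order term. If $D$ is $C^{1,\beta}$ with $\beta>\alpha/2$ and the depth of return depends only on the overshoot, we give a necessary and sufficient condition with no further assumption on $\mu$.
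\end{abstract}

\maketitle

\section{Introduction}\label{s.intro}

Fix $d\in\N$ and $\alpha\in(0,2)$, and write $Y$ for the isotropic $\alpha$-stable L\'evy process in $\R^d$. Let $D\subsetneq\R^d$ be nonempty and open, put $\tau_D:=\inf\{t>0:Y_t\notin D\}$, and let $\mu$ be a Markov kernel from $D^c$ to $D$. We study the process $X$ that moves like $Y$ inside $D$ and, whenever a jump would take it to $z\in D^c$, is placed instead at a point drawn from $\mu(z,\cdot)$. Bogdan and Kunze constructed its semigroup $K$ in \cite{BK1}. In \cite[Theorems 4.1 and 4.3]{BK2} they proved that $K$ belongs to a Hunt process with infinite lifetime, provided that $D$ is bounded and Lipschitz and the following holds.

\begin{hyp}\label{hyp}
For some compact $H\subset D$ and some $\vartheta>0$, we have $\mu(z,H)\ge\vartheta$ for all $z\in D^c$.
\end{hyp}

This excludes the rules that return the process close to where it left, such as mirror reflection. We show that the Hunt process exists for every $D$ and every $\mu$ (Theorem~\ref{t.hunt}). What may fail is the infinite lifetime, because reflections can accumulate. For bounded $D$, we characterize infinite lifetime in several ways and show that it alone implies uniform ergodicity, at a rate independent of $\mu$ (Theorem~\ref{t.dich}).

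Our main results are sharp tests for infinite lifetime. Put
\begin{gather}
\delta(x):=\operatorname{dist}(x,\partial D),\qquad L(x):=\log\frac1{\delta(x)},\qquad
m(z):=\int_D\log\frac{\delta(y)}{\delta(z)}\,\mu(z,\mathrm{d}y),\notag\\
\gamma:=\pi\cot\frac{\pi\alpha}2,\qquad \sigma^2:=\frac{\pi^2}{\sin^2(\pi\alpha/2)}.\label{e.const}
\end{gather}
For bounded Lipschitz sets, Theorem~\ref{t.lip} replaces Hypothesis~\ref{hyp} by a weaker condition with an optimal threshold. For bounded $C^{1,\mathrm{Dini}}$ sets, Theorem~\ref{t.smooth} shows that the lifetime is infinite if, for some $b<\sigma^2/2$,
\begin{equation}\label{e.main}
m(z)\ge-\gamma-\frac{b}{L(z)}\qquad\text{for all $z\notin\overline D$ close to $\partial D$.}
\end{equation}
No symmetry, scaling, continuity or higher moments of $\mu$ are needed, and neither $\gamma$ nor $\sigma^2/2$ can be increased. For example, if the process returns at distance $c\,\delta(z)$ from $\partial D$, then it lives forever if and only if $c\ge e^{-\gamma}$. Finally, suppose that the law of $\delta(y)$ under $\mu(z,\mathrm{d}y)$ depends only on $\delta(z)$, and that $D$ is $C^{1,\beta}$ with $\beta>\alpha/2$. Then Theorem~\ref{t.radial} reduces the question exactly to an explicit Markov chain on $(0,\infty)$.

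\subsection*{Challenges}
The construction in \cite{BK2} rests on an excessive function that tends to infinity at $\partial D$. By Theorem~\ref{t.dich}, such a function exists only when the lifetime is infinite, so another construction is needed. As for the lifetime, the distance of $X$ to the boundary is neither Markovian nor self-similar. Since $\mu$ is merely measurable, we have to control the law of $\delta(Y_{\tau_D})$ in total variation, and the critical cases require a rate.

\subsection*{Comparison to earlier work}
The closest result on the lifetime is due to Kim, Song and Vondra\v{c}ek \cite[Theorem 1.1]{KSV}. They treat $D=(0,\infty)$ with an exactly self-similar kernel having a finite logarithmic moment, and they allow asymmetric stable processes. Using the Lamperti transform, they find that the lifetime is infinite if and only if $m\ge-\gamma$ in the symmetric case. The constant $\gamma$ is therefore theirs. A related process on the half-line is studied in \cite{BFS}. In higher dimensions, the criteria known to us concern symmetric processes and use Dirichlet forms; see \cite{BBC} for censored processes and \cite{CKSV} for a class that includes the trace and the nonlocal Neumann processes in $C^{1,\eta}$ sets. In smooth sets, the dividing line for these processes is $\alpha=1$.

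That concatenation produces a right process is classical \cite{INW,Meyer,Werner}. As noted in \cite{BK2}, the Hunt property needs an additional argument. Ours is elementary.

\subsection*{Our approach}
We drive $X$ by one L\'evy process with marked jumps. Then $X$ jumps only when $Y$ does, and the Hunt property is inherited. We keep the ladder space of \cite{BK2}. To find the law of the overshoot, we compare a walk on spheres in $D$ with the same walk in a half-space. Such walks appear in \cite{Bog,KOS}, and we smooth the steps by averaging over the radius, as in \cite{BB}. The tests then follow from Lyapunov functions of the kind introduced by Lamperti \cite{Lam}.

Section~\ref{s.hunt} constructs the process, and Section~\ref{s.dich} treats excessive functions and the stationary measure. Section~\ref{s.over} contains the overshoot estimates. They are applied to general kernels in Section~\ref{s.life} and to kernels governed by the distance in Section~\ref{s.radial}.

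\begin{rem}
The conditions of Theorem~\ref{t.dich} are necessary and sufficient for every kernel, but they are not explicit. The explicit tests of Section~\ref{s.life} leave some kernels undecided, for instance those whose drift oscillates across the threshold. Theorem~\ref{t.radial} covers these only when they are governed by the distance. We do not claim that our smoothness assumptions are optimal.
\end{rem}

\section{The Hunt process}\label{s.hunt}

All sets and functions are Borel. Kernels act on functions to their right and on measures to their left. The letters $c,C$ denote positive constants that may change from line to line. Let $\nu(x,y)=c_{d,\alpha}|x-y|^{-d-\alpha}$ be the jump density of $Y$. Let $P_D(t)$ be the semigroup of $Y$ killed at $\tau_D$, with density $p_D(t,x,y)$. Put $g_D:=\int_0^\infty P_D(t)\dx t$, and let $h_D(x,\cdot)$ be the law of $Y_{\tau_D}$ when $Y_0=x$. Following \cite{BK1,BK2}, we set
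\[
J(v,\cdot):=\int_{D^c}\nu(v,z)\mu(z,\cdot)\dx z,\qquad K_0:=P_D,
\]
\begin{equation}\label{e.Kn}
K_{n+1}(t):=\int_0^tP_D(s)JK_n(t-s)\dx s=\int_0^tK_n(s)JP_D(t-s)\dx s,
\end{equation}
and $K:=\sum_{n\ge0}K_n$. On the ladder space $\D:=\N_0\times D$, let
\[
\K(t)f(j,x):=\sum_{n\ge0}K_n(t)\big[f(j+n,\cdot)\big](x).
\]
We call $K$ \emph{conservative} if $K(t)\one=\one$ for all $t>0$. The cemetery $\dagger$ is the point at infinity of the state space. A Hunt process is strong Markov, c\`adl\`ag in this compactification, and quasi-left continuous on all of $[0,\infty)$, including at its lifetime.

\begin{thm}\label{t.hunt}
For every nonempty open $D\subsetneq\R^d$ and every Markov kernel $\mu$ from $D^c$ to $D$, the following hold.
\begin{enumerate}[\upshape (a)]
\item There is a Hunt process $\X=(N,X)$ on $\D$ with semigroup $\K$. Its component $X$ is a Hunt process on $D$ with semigroup $K$ and the same lifetime $\zeta$.
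\item $X$ can be realized together with $Y$ so that $X=Y$ before $\tau_D$ and, on $\{\tau_D<\infty,\ Y_{\tau_D-}\in D\}$, the conditional law of $X_{\tau_D}$ given $Y$ is $\mu(Y_{\tau_D},\cdot)$.
\item Under Hypothesis~\ref{hyp}, $K$ is conservative if and only if
\begin{equation}\label{e.creep}
\Pb^x(\tau_D<\infty,\ Y_{\tau_D-}\in\partial D)=0\qquad\text{for all }x\in D.
\end{equation}
\end{enumerate}
\end{thm}

Part (b) settles the question left open in \cite[Remark 4.10]{BK2}.

We begin with the construction. Give each jump of $Y$ an independent mark $U_s$, uniform on $[0,1]$. Then
\[
\widetilde Y_t:=\Big(Y_t,\ \sum_{s\le t}U_s\,(|\Delta Y_s|^2\wedge1)\Big)
\]
is a L\'evy process from which the marks can be read off. Let $(\mathscr F_t)$ be its usual filtration, and let $Y_0=x$ under $\Pb^x$. By the kernel representation lemma \cite[Chapter 4]{Kal}, there is a Borel map $\Psi\colon D^c\times[0,1]\to D$ such that $\Psi(z,U)$ has law $\mu(z,\cdot)$ for uniform $U$.

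Given $(j,x)\in\D$, put $\tau_0:=0$ and $R_0:=x$. If $\tau_n<\infty$ and $R_n\in D$ have been defined, let
\[
Y^n_t:=R_n+Y_t-Y_{\tau_n},\qquad \hat\tau:=\inf\{t>\tau_n: Y^n_t\notin D\text{ or }Y^n_{t-}\notin D\}.
\]
Then $\hat\tau>\tau_n$, and the infimum is attained if it is finite. Set $\X_t:=(j+n,Y^n_t)$ for $\tau_n\le t<\hat\tau$. If $\hat\tau<\infty$ and $Y^n_{\hat\tau-}\in D$, we reflect:
\[
\tau_{n+1}:=\hat\tau,\qquad Z_{n+1}:=Y^n_{\hat\tau}\in D^c,\qquad R_{n+1}:=\Psi(Z_{n+1},U_{\hat\tau}).
\]
Otherwise we stop, putting $\zeta:=\hat\tau$ and $\tau_k:=\infty$ for $k>n$. If we never stop, let $\zeta:=\lim_n\tau_n$. From time $\zeta$ on, $\X$ and $X$ equal $\dagger$.

Almost surely, $\hat\tau$ is the exit time of $Y^n$ from $D$. Indeed, the exit times from relatively compact open sets exhausting $D$ increase to a limit not exceeding $\hat\tau$. If this limit is finite, then $Y^n$ is in $D^c$ at that time, by quasi-left continuity.

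\begin{lem}\label{l.left}
If $\zeta<\infty$, then $\delta(X_t)\to0$ as $t\uparrow\zeta$. If in addition there are infinitely many reflections, then $\delta(R_n)\to0$ and $\delta(Z_n)\to0$.
\end{lem}

\begin{proof}
If the construction stops, then $Y^n_{\zeta-}\in\partial D$. Otherwise $\tau_n\uparrow\zeta$. For $t\in[\tau_n,\tau_{n+1})$, we have $X_t\in D$ and $Z_{n+1}\notin D$, so
\[
\delta(X_t)\vee\delta(Z_{n+1})\le|Z_{n+1}-X_t|=|Y_{\tau_{n+1}}-Y_t|.
\]
The right-hand side tends to $0$ because $Y$ has a left limit at $\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.hunt}]
(a) By Lemma~\ref{l.left}, $\X$ and $X$ are c\`adl\`ag in the compactifications and continuous at $\zeta$. Thus they jump only when $Y$ jumps, and they inherit its quasi-left continuity.

By construction, $\X_t$ is a measurable function of $\X_0$ and the increments of $\widetilde Y$ on $[0,t]$. The path $\X_{t+\cdot}$ is the same function of $\X_t$ and $\widetilde Y_{t+\cdot}-\widetilde Y_t$ as $\X$ is of $\X_0$ and $\widetilde Y-\widetilde Y_0$. This also holds for $X$, which does not depend on $j$. The strong Markov property of $\widetilde Y$ therefore gives that of $\X$ and $X$ with respect to $(\mathscr F_t)$. Stopping times of the right-continuous natural filtrations are $(\mathscr F_t)$-stopping times, so the canonical realizations are Hunt processes.

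The compensation formula for the marked jumps gives
\begin{multline}\label{e.IW}
\Pb^x(\tau_1\in\mathrm{d}s,\ X_{\tau_1-}\in\mathrm{d}v,\ Z_1\in\mathrm{d}z,\ R_1\in\mathrm{d}y)\\
=p_D(s,x,v)\nu(v,z)\mu(z,\mathrm{d}y)\dx s\dx v\dx z
\end{multline}
for $s<\infty$, $v,y\in D$ and $z\in D^c$. The strong Markov property at $\tau_1$, \eqref{e.Kn} and induction yield $\E^x[f(X_t);N_t=j+n]=K_n(t)f(x)$. This identifies both semigroups.

(b) We have $Y^0=Y$, the time $\tau_1$ is determined by $Y$, and the marks are independent of $Y$.

(c) If \eqref{e.creep} fails, the construction stops at a finite time with positive probability. If it holds, then almost surely $\zeta<\infty$ requires infinitely many reflections. In that case $R_n\in H$ infinitely often, by the conditional Borel--Cantelli lemma. This contradicts Lemma~\ref{l.left}.
\end{proof}

\begin{rem}
The proof works for any L\'evy process, with $\nu$ and $p_D$ read as measures. We kill the process when it reaches $\partial D$ without a jump, since restarting it then would destroy quasi-left continuity; compare the discussion of Brownian motion in \cite{BK2}.
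\end{rem}

\section{Excessive functions and the stationary measure}\label{s.dich}

From now on $D$ is bounded. Put
\[
\nu_0:=c_{d,\alpha}(\diam D)^{-d-\alpha},\qquad\lambda_D:=\nu_0|D|.
\]
Recall that $v\ge0$ is $\lambda$-excessive if $e^{-\lambda t}K(t)v\uparrow v$ as $t\downarrow0$. The next theorem extends \cite[Theorems 3.1 and 6.2]{BK2} and the ergodic theorem of \cite{BK1}.

\begin{thm}\label{t.dich}
Let $D$ be a bounded open set and $\mu$ any Markov kernel. Either $K$ is conservative or $\sup_{x\in D}\E^x\zeta<\infty$. For each $\lambda>0$, the following are equivalent:
\begin{enumerate}[\upshape (i)]
\item $K$ is conservative;
\item $\sum_{n\ge0}(g_DJ)^ng_D\one(x)=\infty$ for some $x\in D$;
\item there is a continuous $\lambda$-excessive $v\colon D\to(0,\infty)$ such that $v(x)\to\infty$ as $\delta(x)\to0$;
\item $K$ has a stationary probability distribution $\kappa$.
\end{enumerate}
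If they hold, then $\kappa$ is unique and
\begin{equation}\label{e.erg}
|K(t)\one_A(x)-\kappa(A)|\le e^{-\lambda_Dt},\qquad t>0,\ x\in D,\ A\subset D.
\end{equation}
Moreover, $\kappa=\mathfrak pg_D$, where $\mathfrak p$ is the unique measure on $D$ such that $\mathfrak ph_D\mu=\mathfrak p$ and $\mathfrak pg_D\one=1$.
\end{thm}

Unlike in \cite{BK2}, $\mathfrak p$ is not asserted to be finite.

\begin{proof}
\emph{The alternative.} Call a jump time $s$ of $Y$ \emph{special} if $X_{s-}\in D$, $y:=X_{s-}+\Delta Y_s\in D$ and $U_s\le\nu_0/\nu(X_{s-},y)$. Then $X_s=y$. Let $\mathfrak u$ be the uniform distribution on $D$. Since $\nu\ge\nu_0$ on $D\times D$, the compensation formula gives, for predictable $F\ge0$ and Borel $f\ge0$,
\begin{equation}\label{e.special}
\E^x\sum_{s\text{ special}}F_sf(X_s)=\lambda_D\,(\mathfrak uf)\,\E^x\int_0^\zeta F_s\dx s.
\end{equation}
Let $M_t$ be the number of special times up to $t$, and let $S$ be the first one. By \eqref{e.special}, $\E^xM_t=\lambda_D\E^x(t\wedge\zeta)$. Also, given $S<\infty$, the point $X_S$ has law $\mathfrak u$ and is independent of $S$.

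Put $p_*:=\Pb^{\mathfrak u}(S<\infty)$. If $p_*<1$, the strong Markov property gives $\lambda_D\E^x\zeta=\E^xM_\infty\le1/(1-p_*)$ for all $x$. If $p_*=1$, then $M_\infty=\infty$ and hence $\zeta=\infty$, $\Pb^{\mathfrak u}$-almost surely. So $K(t)\one=1$ almost everywhere. For every $x$ and $0<s<t$, we get
\[
K(t)\one(x)\ge P_D(s)K(t-s)\one(x)=\Pb^x(\tau_D>s),
\]
which tends to $1$ as $s\to0$. This proves the alternative. It gives (iv)$\Rightarrow$(i). It also gives (i)$\Leftrightarrow$(ii), because the series equals $\E^x\zeta$ by \eqref{e.IW}.

\smallskip
\emph{The stationary measure.} Assume (i). By \eqref{e.special}, $S$ is exponential with rate $\lambda_D$, so
\[
K(t)f(x)=\E^x[f(X_t);S>t]+\int_0^t\lambda_De^{-\lambda_Ds}\,\mathfrak uK(t-s)f\dx s.
\]
The last term does not depend on $x$. Hence $K(t)$ contracts the total variation distance between probability measures by the factor $e^{-\lambda_Dt}$, as in Doeblin's argument. The operators $K(t)$ commute, so they have a common unique fixed point $\kappa$. This proves (iv) and \eqref{e.erg}.

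Condition \eqref{e.creep} follows from (i), so $h_D\mu=g_DJ$. Put $\mathfrak p:=\kappa J$. By \eqref{e.Kn} and stationarity,
\[
\kappa=\kappa P_D(t)+\int_0^t\mathfrak pP_D(s)\dx s.
\]
Letting $t\to\infty$ gives $\kappa=\mathfrak pg_D$, and then $\mathfrak ph_D\mu=\kappa J=\mathfrak p$. Conversely, let $\mathfrak qh_D\mu=\mathfrak q$ and $\mathfrak qg_D\one=1$, and put $\mathfrak n:=\mathfrak qg_D$. Then $\mathfrak nJ=\mathfrak q$ and
\[
\mathfrak n=\mathfrak nP_D(t)+\int_0^t\mathfrak nJP_D(t-s)\dx s.
\]
By induction, $\mathfrak n\ge\sum_{k\le n}\mathfrak nK_k(t)$ for all $n$ and $t$. Thus $\mathfrak n\ge\mathfrak nK(t)$, with equality because the masses agree. So $\mathfrak n=\kappa$ and $\mathfrak q=\mathfrak p$.

\smallskip
\emph{Excessive functions.} Under (iii), $e^{-\lambda t}v(X_t)\one_{\{t<\zeta\}}$ is a right-continuous nonnegative supermartingale, so its paths are bounded. By Lemma~\ref{l.left}, $\zeta=\infty$.

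Conversely, assume (i). Let $a_n:=\delta^{-\alpha}\one_{\{\delta<1/n\}}$, let $\mathbf e$ be an independent standard exponential variable, and put
\[
T_n:=\inf\Big\{t:\int_0^ta_n(X_s)\dx s>\mathbf e\Big\},\qquad v_n(x):=\E^xe^{-\lambda T_n}.
\]
We obtain $e^{-\lambda t}K(t)v_n$ by starting the integral at $t$ instead of $0$, so $v_n$ is $\lambda$-excessive. By the Markov property,
\[
|v_n(x)-e^{-\lambda t}P_D(t)v_n(x)|\le\Pb^x(T_n\le t)+\Pb^x(\tau_D\le t).
\]
The right-hand side tends to $0$ locally uniformly as $t\to0$. Since $P_D$ is strongly Feller \cite{Chung}, $v_n$ is continuous. On bounded time intervals, $X$ stays in compact subsets of $D$. Hence $v_n\downarrow0$, locally uniformly by Dini's theorem.

With a probability independent of $x$, the process $Y$ stays in $B(x,\delta(x)/2)$ up to time $\delta(x)^\alpha$. If $\delta(x)<1/(2n)$, then $a_n\ge(2\delta(x))^{-\alpha}$ on this ball, so $v_n(x)\ge c$ with $c$ independent of $n$ and $x$. Choose $n_k$ such that $\sum_kv_{n_k}$ converges locally uniformly. Then $v:=1+\sum_kv_{n_k}$ satisfies (iii).
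\end{proof}

\begin{rem}\label{r.far}
If $K$ is conservative, then for every $r>0$, almost surely $\delta(Z_n)>r$ for some $n$. Indeed, $Y$ eventually makes a jump longer than $r+\diam D$.
\end{rem}

\section{The overshoot}\label{s.over}

From now on $D$ is bounded and Lipschitz. Under $\Pb^x$, put
\[
B:=\log\frac{\delta(Y_{\tau_D})}{\delta(x)},\qquad\gamma_D(x):=\E^xB,\qquad\sigma_D^2(x):=\Var^xB.
\]
For a half-space, $e^B$ has the law of a random variable $V$ with density
\begin{equation}\label{e.V}
\frac{\sin(\pi\alpha/2)}{\pi}\,\frac{v^{-\alpha/2}}{1+v},\qquad v>0;
\end{equation}
see \cite{BGR} or \cite[Section 2.3]{KSV}. For small $|t|$, we have $\E V^t=\sin(\pi\alpha/2)/\sin(\pi(\alpha/2-t))$. So $\log V$ has the mean $\gamma$ and the variance $\sigma^2$ of \eqref{e.const}.

If $D$ is $C^1$, we let $\omega$ be a nondecreasing modulus of continuity of its inner unit normal $\mathbf n$, chosen so that $r\wedge1\le\omega(r)\le2$. Here is the goal of this section.

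\begin{thm}\label{t.over}
There are $\eta,c,C>0$ such that the following hold for all $x\in D$.
\begin{enumerate}[\upshape (a)]
\item Almost surely $Y_{\tau_D-}\in D$ and $Y_{\tau_D}\notin\overline D$. Moreover, $\E^xe^{\eta|B|}\le C$ and $\sigma_D^2(x)\ge c$.
\item If $D$ is $C^1$, then $|\gamma_D(x)-\gamma|\le C\big(\omega(\delta(x)^{1/4})+\delta(x)^\eta\big)$, and $\sigma_D^2(x)\to\sigma^2$ as $\delta(x)\to0$.
\item If $D$ is $C^{1,\beta}$ with $\alpha/2<\beta\le1$, then for every Borel function $\varphi$ with $|\varphi|\le1$,
\[
\big|\E^x\varphi(\delta(Y_{\tau_D}))-\E\varphi(\delta(x)V)\big|\le C\delta(x)^{\alpha/2}.
\]
\end{enumerate}
\end{thm}

The first sentence of (a) is known \cite{Bog}. We use two standard properties of bounded Lipschitz sets. For $Q\in\partial D$, $x\in\R^d$ and $0<r\le R$,
\begin{equation}\label{e.lip}
|B(Q,R)\setminus D|\ge cR^d,\qquad|\{w\in B(x,R):\delta(w)<r\}|\le CrR^{d-1}.
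\end{equation}

Started at $0$, the process $Y$ leaves $B(0,\varrho)$ at a point with density $C\varrho^\alpha(|w|^2-\varrho^2)^{-\alpha/2}|w|^{-d}$ on $\{|w|>\varrho\}$ \cite{BGR}. Let $\varrho$ be random, with a smooth density supported in $(1/4,1/2)$. Write $\xi$ for the resulting exit position and $q$ for its density. Then $q$ is radial, and the substitution $\varrho=t|w|$ shows that it is smooth. With $\bar q(w):=(1+|w|)^{-d-\alpha}$, we have
\begin{equation}\label{e.q}
q(w)+(1+|w|)|\nabla q(w)|\le C\bar q(w),\qquad q(w)\ge c\bar q(w)\ \text{ if }|w|\ge1/2.
\end{equation}
For independent copies $\xi_k$ of $\xi$, define
\[
x_0:=x,\qquad x_{k+1}:=x_k+\delta(x_k)\xi_{k+1},\qquad T:=\min\{k:x_k\notin D\}.
\]
By the strong Markov property and scaling, we may realize $x_1,\dots,x_T$ as the positions of $Y$ at its successive exits from balls compactly contained in $D$. Then $x_T=Y_{\tau_D}$ if $T<\infty$. Let $s$ be the signed distance, equal to $\delta$ on $D$ and to $-\delta$ on $D^c$. It is $1$-Lipschitz. Put
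\[
f_x(w):=s(x+\delta(x)w)/\delta(x),\qquad\text{so that }|f_x(w)|\le1+|w|.
\]

\begin{proof}[Proof of Theorem~\ref{t.over}\,{\rm(a)}]
Let $Q\in\partial D$ be nearest to $x$. By \eqref{e.lip} and \eqref{e.q}, $x_1$ falls in $B(Q,\delta(x))\setminus D$ with probability at least some $p_0\in(0,1)$ independent of $x$. Hence $\Pb^x(T\ge k)\le(1-p_0)^{k-1}$ for $k\ge1$. As $|\partial D|=0$, the first assertion follows. We also get $\Pb^x(B\le0)\ge p_0$. For a large fixed $R$, the set of $w\in B(Q,R\delta(x))\setminus D$ with $\delta(w)\ge e\delta(x)$ has measure at least $c\delta(x)^d$, by \eqref{e.lip}. Thus $\Pb^x(B\ge1)\ge c$, and the variance is bounded below.

Summing \eqref{e.lip} over dyadic annuli gives $\int\one_{\{|f_x|<\ve\}}\bar q\dx w\le C\ve$. With $\eta_0:=\alpha/4$, it follows that
\begin{equation}\label{e.mom}
\sup_{x\in D}\int\big(|f_x(w)|^{\eta_0}+|f_x(w)|^{-\eta_0}\big)\bar q(w)\dx w<\infty.
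\end{equation}
By iteration, $\E^x[(\delta(x_k)/\delta(x))^{\pm\eta_0};T\ge k]\le C_0^k$ for some $C_0$. For $0<\eta<\eta_0$ and $k\ge1$, H\"older's inequality gives
\[
\E^x\big[(\delta(x_k)/\delta(x))^{\pm\eta};T\ge k\big]\le C_0^{k\eta/\eta_0}(1-p_0)^{(k-1)(1-\eta/\eta_0)}.
\]
This is summable in $k$ if $\eta$ is small, so
\begin{equation}\label{e.sum}
\E^x\sum_{k=0}^T\Big[\Big(\frac{\delta(x_k)}{\delta(x)}\Big)^\eta+\Big(\frac{\delta(x)}{\delta(x_k)}\Big)^\eta\Big]\le C.
\end{equation}
The term $k=T$ gives the exponential moment of $B$.
\end{proof}

In a half-space, $f_x(\xi)$ has the law of $1+\xi^{(d)}$, where $\xi^{(d)}$ is the last coordinate of $\xi$. The next lemma compares one step of the two walks.

\begin{lem}\label{l.step}
Let $D$ be $C^1$, and put $\omega_x(w):=\omega\big(2\delta(x)(1+|w|)\big)$. For $x\in D$ and every Borel function $F$ for which the right-hand side is finite,
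\begin{multline*}
\big|\E F(f_x(\xi))-\E F(1+\xi^{(d)})\big|\\
\le C\int\big(|F(f_x(w))|+|F(1+w_d)|\big)\,\omega_x(w)\bar q(w)\dx w.
\end{multline*}
\end{lem}

\begin{proof}
Let $Q\in\partial D$ be nearest to $x$. As $q$ is radial, we may assume that $\mathbf n(Q)=e_d$. At almost every point, $\nabla s$ equals $\mathbf n(Q')$, where $Q'$ is the nearest boundary point. For the point $x+\delta(x)w$, we have $|Q'-Q|\le2\delta(x)(1+|w|)$. Since $f_x(0)=1$, we get
\begin{equation}\label{e.grad}
|\nabla f_x(w)-e_d|\le\omega_x(w)\ \text{ a.e.},\qquad|f_x(w)-1-w_d|\le|w|\,\omega_x(w).
\end{equation}
Fix $r_*>0$ with $\omega(r_*)\le1/4$. If $\delta(x)>r_*/8$, then $\omega_x\ge c$ and the claim is trivial. Otherwise put $R:=r_*/(8\delta(x))$, write $w=(\tilde w,w_d)$, and let
\[
G:=\{w:|\tilde w|<R,\ |w_d|<R\},\qquad\Phi(w):=(\tilde w,f_x(w)-1).
\]
On $G$ we have $\omega_x\le1/4$. By \eqref{e.grad}, $f_x$ is increasing in $w_d$ there, and $\Phi(G)\supset B(0,R/2)$. A change of variables in $w_d$ gives
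\[
\int_GF(f_x(w))\,q(\Phi(w))\,\partial_df_x(w)\dx w=\int_{\Phi(G)}F(1+w_d)q(w)\dx w.
\]
By \eqref{e.q} and \eqref{e.grad}, $|q(w)-q(\Phi(w))\partial_df_x(w)|\le C\omega_x(w)\bar q(w)$ almost everywhere on $G$. What remains are integrals over the complements of $G$ and $\Phi(G)$. There $|w|\ge R/2$, so $\omega_x\ge\omega(r_*/8)>0$ and $q\le C\omega_x\bar q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.over}\,{\rm(b)} and {\rm(c)}]
Let $|\varphi|\le1$ or $\varphi=\log$. Put $u(t):=\E\varphi(tV)$ for $t>0$ and $u(t):=\varphi(-t)$ for $t<0$. The strong Markov property in the half-space gives
\begin{equation}\label{e.harm}
\E u\big(t(1+\xi^{(d)})\big)=u(t),\qquad t>0.
\end{equation}
Telescoping along the walk, which is justified by \eqref{e.sum}, we obtain
\begin{equation}\label{e.tele}
\E^x\varphi(\delta(Y_{\tau_D}))-\E\varphi(\delta(x)V)=\E^x\sum_{k<T}\mathcal E(x_k),
\end{equation}
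where $\mathcal E(x):=\E u(\delta(x)f_x(\xi))-\E u(\delta(x)(1+\xi^{(d)}))$.

(b) For bounded $\varphi$, apply Lemma~\ref{l.step} with $F=u(\delta(x)\,\cdot)$. For $\varphi=\log$, we have $u(t)=\log|t|+\gamma\one_{\{t>0\}}$, and we apply it with $F=u$. In both cases, the Cauchy--Schwarz inequality and \eqref{e.mom}, which also holds with $1+w_d$ in place of $f_x(w)$, give
\[
|\mathcal E(x)|\le C\Big(\int\omega_x^2\,\bar q\dx w\Big)^{1/2}\le C\ve(\delta(x)),\qquad\ve(r):=\omega(\sqrt r)+r^{\alpha/4}.
\]
Here we split the integral where $2(1+|w|)=\delta(x)^{-1/2}$. For $k<T$, we have
\[
\ve(\delta(x_k))\le\ve\big(\sqrt{\delta(x)}\big)+C\big(\delta(x_k)/\sqrt{\delta(x)}\big)^\eta.
\]
By \eqref{e.sum}, the modulus of \eqref{e.tele} is at most $C\ve(\sqrt{\delta(x)})+C\delta(x)^{\eta/2}$. After decreasing $\eta$, the case $\varphi=\log$ gives the bound on $\gamma_D$. The bounded case shows that $B\to\log V$ in total variation. Together with (a), this gives $\sigma_D^2\to\sigma^2$.

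(c) We may assume that $\beta<\alpha$ and $\omega(r)\le Cr^\beta$. Lemma~\ref{l.step} gives $|\mathcal E(x)|\le C\delta(x)^\beta$. Fix $p$ with $\alpha/2<p<\beta\wedge(3\alpha/4)$. By \eqref{e.tele}, it suffices to show that
\begin{equation}\label{e.green}
\E^x\sum_{k<T}\delta(x_k)^p\le C\delta(x)^{\alpha/2}.
\end{equation}
Put $\ell_a:=\E(1+\xi^{(d)})_+^a$. Taking $\varphi=R^{\alpha/2}\one_{(R,\infty)}$ in \eqref{e.harm} and letting $R\to\infty$ gives $\ell_{\alpha/2}=1$. By Jensen's inequality, $\ell_p>1$. Since $\omega(r)\le Cr^{\alpha/4}$, Lemma~\ref{l.step} yields
\[
\E^xs(x_1)_+^a=\delta(x)^a\big(\ell_a+O(\delta(x)^{\alpha/4})\big),\qquad a\in\{\alpha/2,p\}.
\]
Let $\chi(t):=t_+^{\alpha/2}-c_1t_+^p$, with $c_1>0$ so small that $\chi$ is increasing on $[0,\diam D]$. As $p<3\alpha/4$, there is $r_1\in(0,\diam D)$ such that
\[
\E^x\chi(s(x_1))-\chi(\delta(x))\le-c\delta(x)^p\qquad\text{if }\delta(x)\le r_1.
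\]
This remains true for $\tilde\chi(t):=\chi(t\wedge r_1)$, because $\tilde\chi\circ s\le\chi\circ s$, with equality at $x$. If $\delta(x)>r_1$, then
\[
\E^x\tilde\chi(s(x_1))-\tilde\chi(\delta(x))\le-p_0\chi(r_1)\le-c\delta(x)^p.
\]
Summing along the walk and using $0\le\tilde\chi(t)\le t_+^{\alpha/2}$ proves \eqref{e.green}.
\end{proof}

\section{The lifetime}\label{s.life}

By Theorem~\ref{t.over}(a), all $\tau_n$ are finite and $(Z_n)_{n\ge1}$ is a Markov chain on $\R^d\setminus\overline D$ with kernel $\mu h_D$. For $z\notin\overline D$, draw $y$ from $\mu(z,\cdot)$ and then $z'$ from $h_D(y,\cdot)$. Put
\[
A_z:=\log\frac{\delta(y)}{\delta(z)},\qquad B_z:=\log\frac{\delta(z')}{\delta(y)}.
\]
Thus $m(z)=\E A_z\in[-\infty,\infty)$. The \emph{logarithmic drift} is
\[
\theta(z):=\E(A_z+B_z)=m(z)+\mu\gamma_D(z).
\]
Limits in $z$ are taken as $\delta(z)\to0$ with $z\notin\overline D$. Some statements use the moment condition
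\begin{equation}\label{e.M}
\limsup\E|A_z|^3<\infty.
\end{equation}

\begin{thm}\label{t.lip}
Let $D$ be a bounded Lipschitz set.
\begin{enumerate}[\upshape (a)]
\item Let $H\subset D$ be compact and $\vartheta>0$. If every $z\notin\overline D$ close enough to $\partial D$ satisfies $\theta(z)\ge0$ or $\mu(z,H)\ge\vartheta$, then $K$ is conservative.
\item If \eqref{e.M} holds and $\limsup\theta(z)<0$, then $\zeta<\infty$ almost surely.
\end{enumerate}
\end{thm}

\begin{thm}\label{t.smooth}
Let $D$ be a bounded $C^1$ set.
\begin{enumerate}[\upshape (a)]
\item If $\liminf m(z)>-\gamma$, then $K$ is conservative. If \eqref{e.M} holds and $\limsup m(z)<-\gamma$, then $\zeta<\infty$ almost surely.
\item Suppose that $\omega(r)\log(1/r)\to0$ as $r\to0$, which holds for $C^{1,\mathrm{Dini}}$ sets. If \eqref{e.main} holds with some $b<\sigma^2/2$, then $K$ is conservative.
\item Let $\omega$ be as in {\rm(b)}, assume \eqref{e.M}, and put
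\[
\Lambda(z):=2L(z)\big(m(z)+\gamma\big)+\sigma^2+\Var A_z.
\]
If $\liminf\Lambda(z)>0$, then $K$ is conservative. If $\limsup\Lambda(z)<0$, then $\zeta<\infty$ almost surely.
\end{enumerate}
\end{thm}

We prove both theorems after some preparation. For $0<|p|<1$, let
\[
F_p(t):=(t\vee1)^p,\qquad\psi_p:=F_p\circ L.
\]

\begin{lem}\label{l.lyap}
Let $r,\vartheta>0$, and let $H\subset D$ be compact.
\begin{enumerate}[\upshape (a)]
\item Let $p>0$. If every $z\notin\overline D$ with $\delta(z)\le r$ satisfies $\mu h_D\psi_p(z)\le\psi_p(z)$ or $\mu(z,H)\ge\vartheta$, then $K$ is conservative.
\item Let $p<0$. If $\mu h_D\psi_p(z)\le\psi_p(z)$ for every $z\notin\overline D$ with $\delta(z)\le r$, then $\zeta<\infty$ almost surely.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Suppose not. By Theorem~\ref{t.dich} and Lemma~\ref{l.left}, almost surely $\delta(R_n)\to0$ and $\psi_p(Z_n)\to\infty$. By the conditional Borel--Cantelli lemma, $\mu(Z_n,H)\ge\vartheta$ for only finitely many $n$. So for some $n_0$, with positive probability, all $Z_n$ with $n\ge n_0$ lie in
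\[
G:=\{z\notin\overline D:\delta(z)\le r,\ \mu(z,H)<\vartheta\}.
\]
Given $Z_{n_0}$, the sequence $(\psi_p(Z_n))_{n\ge n_0}$, stopped when $Z_n$ leaves $G$, is a nonnegative supermartingale. It has a finite limit, which is a contradiction.

(b) Stop the sequence $(\psi_p(Z_n))_{n\ge1}$ when $\delta(Z_n)>r$. Optional stopping gives
\[
\Pb^x(\delta(Z_n)>r\text{ for some }n)\le h_D\psi_p(x)/F_p(\log(1/r)).
\]
By Theorem~\ref{t.over}(a), the right-hand side tends to $0$ as $\delta(x)\to0$. Now apply Remark~\ref{r.far} and Theorem~\ref{t.dich}.
\end{proof}

We shall use the following expansion. Uniformly over random variables $\Delta$ with a given bound on $\E|\Delta|^3$,
\begin{equation}\label{e.taylor}
\E F_p(t+\Delta)=t^p+pt^{p-2}\Big(t\,\E\Delta-\frac{1-p}2\,\E\Delta^2+o(1)\Big),\qquad t\to\infty.
\end{equation}
Indeed, the remainder of the second-order Taylor polynomial is at most $Ct^{p-3}|\Delta|^3$ if $|\Delta|\le t/2$, and at most $Ct^{(p\vee0)-3}|\Delta|^3$ otherwise.

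In the next result, concavity takes the place of moment assumptions on $\mu$.

\begin{prop}\label{p.cons}
Let $\Gamma$ be a bounded function on $D$ such that $\Gamma(y)\le\gamma_D(y)+o(1/L(y))$ as $\delta(y)\to0$, and let
\[
0\le b<\tfrac12\sigma_-^2,\qquad\sigma_-^2:=\liminf_{\delta(y)\to0}\sigma_D^2(y).
\]
Let $H\subset D$ be compact and $\vartheta>0$. Suppose that every $z\notin\overline D$ close enough to $\partial D$ satisfies $m(z)+\mu\Gamma(z)\ge-b/L(z)$ or $\mu(z,H)\ge\vartheta$. Then $K$ is conservative.
\end{prop}

\begin{proof}
Choose $p\in(0,1)$ and $b'$ with $b<b'<(1-p)\sigma_-^2/2$. Put
\[
t(y):=L(y)-\Gamma(y),\qquad\Phi(t):=t^p-pb't^{p-2}.
\]
Under $\Pb^y$, we have $L(Y_{\tau_D})=t(y)+\Delta$ with $\Delta:=\Gamma(y)-B$. Here $t(y)\E^y\Delta\le o(1)$ and $\E^y\Delta^2\ge\sigma_D^2(y)$. By \eqref{e.taylor} and Theorem~\ref{t.over}(a), there is $t_0$ such that
\[
h_D\psi_p(y)\le\Phi(t(y))\qquad\text{if }t(y)\ge t_0.
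\]
We may assume that $\Phi$ is increasing and concave on $[t_0,\infty)$. On $\{y:t(y)<t_0\}$, both $t(y)$ and $h_D\psi_p(y)$ are bounded. As $t_1\to\infty$, we have $\Phi'(t_1)\to0$ and $\Phi(t_1)-t_1\Phi'(t_1)\to\infty$. Hence, for all large $t_1$,
\[
h_D\psi_p(y)\le\Phi(t_1)+\Phi'(t_1)\big(t(y)-t_1\big)\qquad\text{for all }y\in D.
\]
Let $z$ satisfy the first of the two conditions, with $L=L(z)$ large, and take $t_1:=L+b/L$. Then $\int t(y)\mu(z,\mathrm{d}y)=L-m(z)-\mu\Gamma(z)\le t_1$. Therefore
\[
\mu h_D\psi_p(z)\le\Phi(t_1)=L^p-p\big(b'-b+o(1)\big)L^{p-2}\le\psi_p(z),
\]
and Lemma~\ref{l.lyap}(a) applies.
\end{proof}

The following is Lamperti's criterion \cite{Lam}, adapted to our chain.

\begin{prop}\label{p.lamperti}
Assume \eqref{e.M}, and put $\Lambda_D(z):=2L(z)\theta(z)+\E(A_z+B_z)^2$. If $\liminf\Lambda_D(z)>0$, then $K$ is conservative. If $\limsup\Lambda_D(z)<0$, then $\zeta<\infty$ almost surely.
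\end{prop}

\begin{proof}
Apply \eqref{e.taylor} with $t=L(z)$ and $\Delta=-A_z-B_z$ to get
\[
\mu h_D\psi_p(z)-\psi_p(z)=-\frac p2L(z)^{p-2}\Big(\Lambda_D(z)-p\,\E(A_z+B_z)^2+o(1)\Big).
\]
Take $|p|$ small, with $p>0$ in the first case and $p<0$ in the second. Then the right-hand side is negative near $\partial D$, and Lemma~\ref{l.lyap} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.lip}]
For (a), use Proposition~\ref{p.cons} with $\Gamma=\gamma_D$ and $b=0$. This is allowed because $\gamma_D$ is bounded and $\sigma_-^2>0$, by Theorem~\ref{t.over}(a). In (b), we have $\Lambda_D(z)\to-\infty$, so Proposition~\ref{p.lamperti} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.smooth}]
By Theorem~\ref{t.over}(b), $\gamma_D\to\gamma$ and $\sigma_D^2\to\sigma^2$ at $\partial D$. Under the assumption on $\omega$ in (b), we even have $\gamma_D=\gamma+o(1/L)$. The first claim of (a) follows from Proposition~\ref{p.cons} with $\Gamma=\gamma-\ve$ and $b=0$, for small $\ve>0$. Part (b) follows with $\Gamma=\gamma$ and $b\vee0$ in place of $b$.

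Now assume \eqref{e.M} and write $L=L(z)$. Then
\[
\mu\big(z,\{y:L(y)<L/2\}\big)=\Pb(A_z>L/2)=O(L^{-3}).
\]
Hence $\theta=m+\gamma+o(1)$, and the second claim of (a) follows from Theorem~\ref{t.lip}(b). In the setting of (c), we get $\theta=m+\gamma+o(1/L)$. Conditioning on $y$, we also get
\[
\E(A_z+B_z)^2=\Var A_z+(m+\gamma)^2+\sigma^2+o(1).
\]
Thus $\Lambda_D=\Lambda+(m+\gamma)^2+o(1)$, and $\liminf\Lambda>0$ implies $\liminf\Lambda_D>0$. If $\Lambda\le-\ve$ near $\partial D$, then $2L(m+\gamma)\le-(\sigma^2+\Var A_z+\ve)$. Since $m$ and $\Var A_z$ are bounded there,
\[
\Lambda_D\le-\big(1-C/L\big)\big(\sigma^2+\Var A_z+\ve\big)+\sigma^2+\Var A_z+o(1)=-\ve+o(1).
\]
Proposition~\ref{p.lamperti} completes the proof.
\end{proof}

\begin{rem}\label{r.sharp}
The constants are optimal in each set to which the theorems apply. Choose $y(t)\in D$ with $\delta(y(t))=t$ for small $t$, on a segment joining a point of $D$ to its nearest boundary point.

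In a Lipschitz set $\gamma_D$ is bounded. So, by mixing the point masses at $y(C\delta(z))$ and $y(\delta(z)/C)$ with $C$ large, we can make $\theta$ equal to any given negative constant near $\partial D$, with $A_z$ bounded. Then $\zeta<\infty$.

For $D$ as in Theorem~\ref{t.smooth}(b), suppose that $\delta(y)=\delta(z)\exp(-\gamma-b/L(z))$ near $\partial D$. Then $\Lambda=\sigma^2-2b$, so $K$ is conservative for $b<\sigma^2/2$ and is not for $b>\sigma^2/2$. If instead $\delta(y)=c\,\delta(z)$, then $K$ is conservative if and only if $c\ge e^{-\gamma}$. For $c=1$, this means $\alpha\le1$.

Some moment condition is needed to conclude that $\zeta<\infty$, since a kernel satisfying Hypothesis~\ref{hyp} may have $m\equiv-\infty$.
\end{rem}

\section{Reflections governed by the distance}\label{s.radial}

Let $\bar\mu$ be a Markov kernel on $(0,\infty)$. We say that $\mu$ has \emph{profile} $\bar\mu$ if there is $r_0>0$ such that
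\[
\mu\big(z,\{y:\delta(y)\le t\}\big)=\bar\mu\big(\delta(z),(0,t]\big)
\]
whenever $z\notin\overline D$, $\delta(z)\le r_0$ and $0<t\le r_0$. Nothing is assumed about the position of $y$ along the boundary. Let $V_1,V_2,\dots$ be independent with density \eqref{e.V}. Given $t_0>0$, define a Markov chain by
\[
\rho_n:=t_{n-1}V_n,\qquad t_n\text{ drawn from }\bar\mu(\rho_n,\cdot),\qquad n\ge1.
\]
Since $\rho_1$ has a positive density, whether $\Pb(\rho_n\to0)$ vanishes does not depend on $t_0$.

\begin{thm}\label{t.radial}
Let $D$ be a bounded $C^{1,\beta}$ set with $\alpha/2<\beta\le1$, and let $\mu$ have profile $\bar\mu$. Then $K$ is conservative if and only if $\Pb(\rho_n\to0)=0$.
\end{thm}

\begin{proof}
Let $r<r_0$ be smaller than the inradius of $D$; it will be fixed below. Let $\Pi_j(x)$ be the $\Pb^x$-probability that one of
\[
\delta(R_0),\ \delta(Z_1),\ \delta(R_1),\ \dots,\ \delta(Z_j),\ \delta(R_j)
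\]
exceeds $r$. Define $\bar\Pi_j(t)$ in the same way from $t_0=t,\rho_1,t_1,\dots,\rho_j,t_j$. We claim that, for small $r$ and all $j$,
\begin{equation}\label{e.comp}
\tfrac12\bar\Pi_j(\delta(x))\le\Pi_j(x)\le\tfrac32\bar\Pi_j(\delta(x)),\qquad x\in D.
\end{equation}
This is clear if $j=0$ or $\delta(x)>r$. Assume it for $j$, and let $t:=\delta(x)\le r$. For $a\in\{\frac12,\frac32\}$, put
\[
\varphi_a(\rho):=\one_{\{\rho>r\}}+a\,\bar\mu\bar\Pi_j(\rho)\one_{\{\rho\le r\}}.
\]
Since $\bar\Pi_j=1$ on $(r,\infty)$ and $\mu$ has profile $\bar\mu$, the Markov property gives
\[
\E^x\varphi_{1/2}(\delta(Z_1))\le\Pi_{j+1}(x)\le\E^x\varphi_{3/2}(\delta(Z_1)).
\]
For the chain on $(0,\infty)$, we have
\[
\E\varphi_a(tV)=a\bar\Pi_{j+1}(t)+(1-a)\Pb(tV>r).
\]
By \eqref{e.V}, $\Pb(tV>r)\ge c(t/r)^{\alpha/2}$. So Theorem~\ref{t.over}(c) yields
\[
\big|\E^x\varphi_a(\delta(Z_1))-\E\varphi_a(tV)\big|\le Ct^{\alpha/2}\le\tfrac12\Pb(tV>r),
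\]
provided that $r$ is small, independently of $j$ and $x$. This proves \eqref{e.comp} for $j+1$. It therefore also holds for the limits $\Pi$ and $\bar\Pi$ as $j\to\infty$.

For each fixed $r'>0$, the probability $\Pb(tV>r')$ is comparable to $(t\wedge1)^{\alpha/2}$. By the conditional Borel--Cantelli lemma, almost surely one of two things happens. Either $\sum_n(t_n\wedge1)^{\alpha/2}<\infty$, and then $t_n\to0$ and $\rho_n\to0$; or the sum diverges, and then $\sup_n\rho_n=\infty$.

Suppose that $\Pb(\rho_n\to0)=0$. Then $\bar\Pi\equiv1$, so $\Pi\ge1/2$. If $K$ were not conservative, Theorem~\ref{t.dich} and Lemma~\ref{l.left} would give $\delta(Z_n)\to0$ and $\delta(R_n)\to0$ almost surely. Then $\E^x\Pi(R_n)\to0$ by the Markov property, which is a contradiction.

Suppose that $\Pb(\rho_n\to0)>0$. Note that $\bar\Pi(t_n)$ is the conditional probability, given the past, that some term from $t_n$ onward exceeds $r$. By L\'evy's zero-one law, it tends to $0$ almost surely on $\{\rho_n\to0\}$. So $\bar\Pi(t)\le1/3$ for some $t\le r$. For $x\in D$ with $\delta(x)=t$, we get $\Pi(x)\le1/2$. By Remark~\ref{r.far}, $K$ is not conservative.
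\end{proof}

In particular, the criterion of \cite{KSV} for the symmetric process carries over from the half-line to bounded sets in every dimension, and it needs no moment assumption.

\begin{cor}
Let $D$ be as in Theorem~\ref{t.radial}, and let $W$ be a positive random variable independent of $V$. Suppose that $\mu$ has profile $\bar\mu$, where $\bar\mu(\rho,\cdot)$ is the law of $\rho W$. Then $K$ is conservative if and only if the random walk with step $\log(VW)$ does not drift to $-\infty$. If $\E\log W$ exists in $[-\infty,\infty]$, this is equivalent to
\[
\E\log W\ge-\pi\cot(\pi\alpha/2).
\]
\end{cor}

\begin{proof}
The sequence $\log\rho_n$ is this random walk, and its step is nondegenerate. When the mean $\gamma+\E\log W$ exists, the walk drifts to $-\infty$ exactly when the mean is negative.
\end{proof}

When $\E\log W$ is undefined, the drift of the walk is decided by Erickson's integral test \cite{Eri}.

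\end{document}
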